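\documentclass[12pt,a4paper]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand\eps{\varepsilon}
\newcommand\cP{\mathcal P}
\newcommand\dv{\operatorname{div}}
\newcommand\heading[1]{\medskip\begin{center}\bfseries #1\end{center}}

\title{On zeroes and poles of Helson zeta functions\\ in the closed halfplane $\Re s\le 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We study which zeroes and poles a Helson zeta function can have when one of them lies on the line $\Re s=1$. The answer is governed by an explicit function on $\mathbb R$, which has to be positive definite and leaves no further restriction when it is strictly positive definite. We deduce a complete description of the multisets of zeroes, and of the multisets of poles, of Helson zeta functions meromorphic in $\mathbb C$. In the halfplane $\Re s>1/2$ we also settle the degenerate case for sparse divisors. All results are unconditional.
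\end{abstract}

The Helson zeta function of a completely multiplicative $\chi\colon\mathbb N\to\mathbb T$, $\mathbb T$ being the unit circle, is defined for $\Re s>1$ by
\[ \zeta_\chi(s)=\sum_1^\infty\chi(n)n^{-s}=\prod_p\frac1{1-\chi(p)p^{-s}}. \]

By a theorem of Helson \cite{Hels}, $\zeta_\chi$ is analytic and free of zeroes in $\Re s>1/2$ for almost every $\chi$. Seip \cite{S} discovered that special choices of $\chi$ produce arbitrary zeroes in $1/2<\Re s\le 39/40$. Bochkov and Romanov \cite{BR} prescribed zeroes and poles together in $21/40<\Re s<1$, and in $1/2<\Re s<1$ under RH; see \cite{B} for finitely valued $\chi$. Andersson then removed the left boundary of the strip. To state his result, fix $-\infty\le\alpha<1$ and put $H=\{\Re s>\alpha\}$. A \emph{divisor} is a function $D\colon H\to\mathbb Z$ whose support has no accumulation points in $H$. The divisor $\dv f$ of a meromorphic function is positive at its zeroes and negative at its poles. We call $D$ \emph{realizable} if some $\zeta_\chi$ is meromorphic in $H$ with $\dv\zeta_\chi=D$.

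\begin{theorem}{\cite[Theorem 5]{A}}
Every divisor supported in $\Re s<1$ is realizable.
\end{theorem}

A description of all realizable divisors must also cover those which meet the line $\Re s=1$, as the divisor of the Riemann function $\zeta$ does. This line carries at most one zero or pole of $\zeta_\chi$, and it is simple \cite[Theorem 2.1]{S}. Such a point is known to restrict the others. If $\zeta_\chi$ is analytic in $H$ and vanishes at $1$, then $\zeta$ has no zeroes in $H$ (Venturini \cite{V}, see also Aymone \cite{Ay}). In the opposite direction, Seip \cite[Theorem 1.3]{S} showed that for $\alpha=1/2$ one may add to $\dv\zeta$ a real zero $\nu\le59/80$, and further points to the left of $\nu$ obeying a density bound. We shall identify the restriction in general.

Twisting $\chi$ by $n^{i\tau}$ shifts the divisor vertically. We therefore assume that
\begin{equation}\label{norm}
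D(1)=-\eps,\quad \eps=\pm1,\qquad D(\rho)=0\ \text{ for }\Re\rho\ge1,\ \rho\ne1 .
\end{equation}
Let $\zeta_0(s)=\prod_p(1-\eps p^{-s})^{-1}$, which is $\zeta(s)$ for $\eps=1$ and $\zeta(2s)/\zeta(s)$ for $\eps=-1$, and let
\[ E=\eps\,(D-\dv\zeta_0). \]
Denote by $\beta$ the largest among $\alpha_+=\max(\alpha,0)$ and the real points of the support of $E$. Then $\beta<1$. Put $\gamma=(1+\beta)/2$ and consider the following conditions.

\smallskip
(a) $E(\rho)=0$ for $\Re\rho>\gamma$.

(b) $E(\rho)+E(\bar\rho)=0$ for $\Re\rho>\beta$.

(c) If $\beta>\alpha_+$, then the support of $E$ has finitely many points on the line $\Re s=\gamma$, and the function
\[ \varphi(t)=E(\beta+it)+E(\beta-it)-\sum_{y-y'=t}E(\gamma+iy)E(\gamma+iy'),\quad t\in\mathbb R, \]
is positive definite.

\smallskip
Positive definite means that $\sum c_j\bar c_k\varphi(t_j-t_k)\ge0$ for all finite sets of distinct $t_j$ and all complex $c_j$. If equality occurs only for $c=0$, then $\varphi$ is strictly positive definite. The main result of the paper is

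\begin{theorem}
Let $D$ satisfy \eqref{norm}.

1. If $D$ is realizable, then (a)--(c) hold.

2. Let $\beta>0$ and let (a)--(c) hold. If $\beta=\alpha$, or if $\varphi$ is strictly positive definite, then $D$ is realizable. If moreover $D(\bar\rho)=D(\rho)$ for all $\rho$, then $\chi$ can be taken with values $\pm1$.
\end{theorem}

Nothing is required of $D$ in $\Re s<\beta$, and $H$ may be the whole plane. For instance, let $0<\beta<1$, and suppose that in $\Re s\ge\beta$ we add to $\dv\zeta$ just a zero of order $m\ge1$ at $\beta$. The result is always realizable in $\mathbb C$. If we also add a zero at $\gamma+i$ and a pole at $\gamma-i$, then $\sum_t\varphi(t)e^{itu}=2m-2+2\cos2u$, and the divisor is realizable exactly when $m\ge2$.

The difference between the two parts of Theorem 2 is at most one unit of multiplicity at the single point $\beta$. This leads to complete answers to the following versions of the problem.

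\begin{corollary}
1. A multiset without accumulation points in $\mathbb C$ is the multiset of zeroes of a Helson zeta function meromorphic in $\mathbb C$ if and only if it either lies in $\Re s<1$, or consists of one simple point on $\Re s=1$ and a multiset lying in $\Re s\le1-d$ for some $d>0$. The same holds for poles.

2. Let $\alpha>0$. Disjoint sets $Z,P\subset H$ with $1\in Z\cup P$ are the sets of zeroes and poles of a Helson zeta function meromorphic in $H$ if and only if their points can be given multiplicities so that the resulting divisor satisfies \eqref{norm} and (a)--(c).
\end{corollary}

By Lemma 5 below, a positive definite $\varphi$ fails to be strictly so only if $\varphi\equiv0$ or the gaps in its support have bounded length. For $\alpha\ge1/2$ the second possibility is excluded by the \emph{Bohr--Landau condition} \cite{S}: for each $a>\alpha$ the support of $D$ has $o(T)$ points in $\Re s\ge a$, $|\Im s|\le T$. Recall that $\dv\zeta$ satisfies it \cite[Ch. IX]{T}. The first possibility is resolved by iterating the test.

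Let $\alpha\ge1/2$. Identify a function $F$ on $H$ with the formal sum $\sum F(\rho)x^{\rho-1}$, terms with $\Re\rho\le\alpha$ being always discarded. Put $\Pi=-\dv\zeta$ and $E_0=E$, and define $\beta_j,\gamma_j,\varphi_j$ from $E_j$ as above. If $E_j$ satisfies (a)--(c), $\beta_j>\alpha$ and $\varphi_j\equiv0$, let
\begin{equation}\label{iter}
g_j=\sum_{\Re\rho=\gamma_j}E_j(\rho)x^{\rho-1},\qquad E_{j+1}=\Pi-e^{g_j}(\Pi-E_j),
\end{equation}
where $e^{g_j}$ is expanded in powers of $g_j$. Otherwise the sequence ends with $E_j$.

\begin{theorem}
Let $\alpha\ge1/2$. Suppose that $D$ satisfies \eqref{norm} and the Bohr--Landau condition, and that its points other than $1$ lie in $\Re s\le1-d$ for some $d>0$. Then $D$ is realizable if and only if every term of the finite or infinite sequence $E_0,E_1,\dots$ satisfies (a)--(c).
\end{theorem}

The existence of $d$ follows from (a) if $\zeta$ has a zero-free halfplane $\Re s>1-d'$, as announced in \cite{O}. We do not use that result. Two cases remain without a criterion: $\beta=0$ (but see the remark after Lemma 1), and non-strict $\varphi$ outside the scope of Theorem 3. An example at the end of the paper shows that in the latter case (a)--(c) are not sufficient, even if $\varphi\not\equiv0$.

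\heading{Logarithmic derivative}

Write $\chi(p)=\eps\xi_p$. The logarithmic derivative of $(\zeta_\chi/\zeta_0)^\eps$ is
\[ G(s)=\sum_p\sum_{k\ge1}\eps^{k+1}(1-\xi_p^k)p^{-ks}\log p . \]
Hence $\chi$ realizes $D$ precisely when $G$ is meromorphic in $H$, with simple poles and with residue $E(\rho)$ at each $\rho$. For a bounded sequence $z=(z_p)$ put
\[ S_z(s)=\sum_pz_pp^{-s}\log p . \]

Part 1 of Theorem 2 is contained in the next lemma. Its first step is an application of Landau's theorem on Dirichlet series with nonnegative coefficients, as in \cite{V,Ay}.

\begin{lemma}
Let $|\xi_p|=1$, and let $G$ be meromorphic in $H$ with simple poles and real residues $E(\rho)$, $E(1)=0$. Then $E$ satisfies (a)--(c).
\end{lemma}

\begin{proof}
Let $z_p=1-\xi_p$, and let $b$ be the abscissa of convergence of $A(s)=\sum|z_p|^2p^{-s}\log p$. We have
\begin{equation}\label{sym}
G(s)+\overline{G(\bar s)}=A(s)+\sum_p\sum_{k\ge2}\eps^{k+1}|1-\xi_p^k|^2p^{-ks}\log p .
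\end{equation}
The left side has residue $E(\rho)+E(\bar\rho)$ at $\rho$. Since $|1-\xi_p^k|\le k|z_p|$, the double sum converges absolutely for $\Re s>\max(b,0)/2$. So \eqref{sym} is analytic for $\Re s>\max(b,0)$, and if $b>\alpha_+$ it is singular at $b$ by Landau's theorem. This shows that $\beta=\max(b,\alpha_+)$ and proves (b). For $h>0$,
\[ \Bigl(\sum_p|z_p|p^{-\gamma-h}\log p\Bigr)^2\le A(\beta+h)\sum_pp^{-1-h}\log p<\infty . \]
Thus $S_z$ converges absolutely for $\Re s>\gamma$, and $G-S_z$ for $\Re s>\gamma/2$. This gives (a).

Let $\beta>\alpha_+$. For a finite set $Y\subset\mathbb R$ put $g(x)=\sum_{y\in Y}E(\gamma+iy)x^{\gamma-1+iy}$ and
\[ \varphi_Y(t)=\lim_{h\downarrow0}h\sum_p|z_p-g(p)|^2p^{-\beta-h-it}\log p . \]
To compute the limit, expand the square and use the relations
\[ hA(\beta+h+it)\to E(\beta+it)+E(\beta-it),\qquad hS_z(\gamma+h+it)\to E(\gamma+it), \]
together with the fact that $h\sum p^{-1-h-it}\log p$ tends to $1$ for $t=0$ and to $0$ otherwise. The function $\varphi_Y$ is a limit of positive definite functions, so it is positive definite. In particular
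\[ 0\le\varphi_Y(0)=2E(\beta)-\sum_{y\in Y}E(\gamma+iy)^2 . \]
Only finitely many integers can be nonzero in such a sum. The same is true if the values of $E$ are rationals with a common denominator. These are the only cases in which the lemma is asserted and used. Now let $Y$ consist of all $y$ with $E(\gamma+iy)\neq0$. Each of the two mixed terms contributes $-\sum_{y-y'=t}E(\gamma+iy)E(\gamma+iy')$, and $|g|^2$ contributes the same sum with the plus sign. Hence $\varphi_Y=\varphi$.
\end{proof}

\textit{Remark.} If $\eps=1$ and $\alpha<\beta=0$, then all terms in \eqref{sym} are nonnegative for $s>0$, and every prime with $\xi_p\ne1$ contributes $(2+o(1))/s$ as $s\downarrow0$. So there are finitely many such primes, and $\zeta_\chi$ differs from $\zeta$ by finitely many Euler factors.

\medskip
We turn to existence. By a \emph{half-strip} we mean a set $R(a,T)=\{\Re s>a,\ |\Im s|<T\}$ with $\alpha<a<1$. A bounded sequence $z$ \emph{represents} a function $F$ in a half-strip, or in $H$, if $S_z$ extends there meromorphically, with simple poles and with residue $F(\rho)$ at each $\rho$. This property does not depend on finitely many $z_p$. We shall show that it is enough to represent $E$ in $H$ with $z_p$ in certain convex sets, then reduce this problem to half-strips, and finally solve it in a half-strip.

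\heading{Sums over primes}

Continuation to the whole plane by matching a growing number of moments, and the rounding in (iv) below, come from \cite{A}. There the first entire example without zeroes is credited to F.~Nazarov, and the rounding to B.~Bagchi. We use long blocks of primes, for which the prime number theorem suffices.

For large $n$ let $I_n=[n,n+1)$, $\cP_n=\{p:\log p\in I_n\}$, $m_n=\lfloor n/\sqrt{\log n}\rfloor$, and let $V_n$ be the space of polynomials of degree at most $m_n$. We write $\|\nu\|$ for the total variation of a measure.

\begin{lemma}
(i) If measures $\nu_n$ on $[n,n+2]$ annihilate $V_n$ and $\|\nu_n\|=O(e^{2n})$, then $\sum_n\int e^{-su}d\nu_n(u)$ is entire.

(ii) Let $\ell$ be a linear functional on $V_n$ with $|\ell(f)|\le M\sup_{I_n}|f|$. Then there is a unique $h\in V_n$ such that
\[ \ell(f)=\sum_{p\in\cP_n}h(\log p)f(\log p)\frac{\log p}p,\quad f\in V_n . \]
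It satisfies $\sup_{I_n}|h|=O(n^2M)$, and it is real if $\ell$ is real.

(iii) There are real numbers $\omega_p\to1$ such that $S_\omega(s)-1/(s-1)$ is entire.

(iv) Given $|w_p|\le1$, $p\in\cP_n$, there are $|\xi_p|=1$ and $|e_p|\le1$, with at most $m_n+1$ of the $e_p$ nonzero, such that
\[ \sum_{p\in\cP_n}(w_p-\xi_p-e_p)f(\log p)\log p=0,\quad f\in V_n . \]
If the $w_p$ are real, then $\xi_p$ and $e_p$ can be taken real.
\end{lemma}

\begin{proof}
(i) Subtracting from $e^{-su}$ its Taylor polynomial at $u=n$, we bound the $n$-th term by $e^{O(n)}/m_n!$, uniformly for bounded $s$. It remains to note that $n^{-1}\log m_n!\to\infty$.

(ii) Let $\pi_n=\sum_{p\in\cP_n}p^{-1}\log p\;\delta_{\log p}$. By the prime number theorem, $\sum_{p\le x}p^{-1}\log p=\log x+C+O(\log^{-10}x)$. Integration by parts and Markov's inequality give
\begin{equation}\label{quad}
\int f\,d\pi_n-\int_{I_n}f\,du=O\bigl(n^{-8}\sup\nolimits_{I_n}|f|\bigr),\quad\deg f\le2n .
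\end{equation}
Expansion in Legendre polynomials shows that $\sup_{I_n}|f|\le(m_n+1)\|f\|_{L^2(I_n)}$ on $V_n$. Applying \eqref{quad} to $|f|^2$, we get $\sup_{I_n}|f|=O(n\|f\|_{L^2(\pi_n)})$ on $V_n$. The Riesz theorem now provides $h$ with $\|h\|_{L^2(\pi_n)}=O(nM)$, and the bound follows. Reality follows from uniqueness.

(iii) Apply (ii) to $\ell(f)=\int_{I_n}f\,du-\int f\,d\pi_n$ and put $\omega_p=1+h(\log p)=1+O(n^{-6})$. The measures $(1+h)\pi_n-du|_{I_n}$ satisfy (i), which we use with $s-1$ in place of $s$.

(iv) Consider the vectors $(w'_p)$ with $|w_p'|\le1$ and $\sum(w_p-w'_p)f(\log p)\log p=0$ for $f\in V_n$. They form a nonempty compact convex set. An extreme point has at most $m_n+1$ coordinates in the open disc, for otherwise a small nonzero solution of the homogeneous system could be both added and subtracted. Let $\xi_p$ be a point of $\mathbb T$ nearest to $w'_p$, and $e_p=w'_p-\xi_p$. In the real case use $[-1,1]$ and $\{\pm1\}$ instead.
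\end{proof}

To the left of $\Re s=1/2$ the prime powers in $G$ have to be compensated, and for this $1-z_p$ must keep some distance from $\mathbb T$. For $0<\beta<1$ and large $p$ define the nonempty compact convex sets
\begin{equation}\label{Cp}
C_p=\bigl\{z\in\mathbb C:\ |z|^2+p^{3\beta/4-1}\le2\Re z\le p^{5\beta/4-1}\bigr\},
\end{equation}
and put $C_p=\{0\}$ for the remaining $p$.

\begin{lemma}
Let $z$ represent $E$ in $H$. Then $D$ is realizable in each of the following cases:

(i) $\alpha\ge1/2$ and $|1-z_p|\le1$ for all $p$;

(ii) $\beta>0$ and $z_p\in C_p$ for all $p$.

\noindent If $z$ is real, then $\chi$ can be taken with values $\pm1$.
\end{lemma}

\begin{proof}
(i) Apply Lemma 2(iv) to $w_p=1-z_p$ in each block, and take $\xi_p=1$, $e_p=0$ for small $p$. By Lemma 2(i), $S_{1-\xi}-S_z-S_e$ is entire. The series $S_e$ converges for $\Re s>0$, and $G-S_{1-\xi}$ for $\Re s>1/2$. So $G-S_z$ is analytic in $H$.

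(ii) We shall make $G-S_z$ entire. Take a large $n_0$, put $\xi_p=1$ for $\log p<n_0$, and $y_p=0$ on $\cP_{n_0}$. Suppose that $\xi_p$ is defined for $\log p<n$, and that $y_p$ is defined for $n_0\le\log p<n+1$ so that
\begin{equation}\label{ind}
w_p:=1-z_p-y_p\ \text{ satisfies }\ |w_p|\le1,\qquad|\Re y_p|\le p^{5\beta/4-1}.
\end{equation}
Define $\xi_p,e_p$ on $\cP_n$ by Lemma 2(iv). Collect the rounding errors and the prime powers into the measure
\[ \kappa_n=\sum_{p\in\cP_n}e_p\log p\;\delta_{\log p}+\sum_{k\ge2,\ k\log p\in I_n}\eps^{k+1}(1-\xi_p^k)\log p\;\delta_{k\log p}. \]
Let $h\in V_{n+1}$ correspond to $\ell(f)=-\int f\,d\kappa_n$ by Lemma 2(ii), and put $y_p=h(\log p)/p$ on $\cP_{n+1}$.

We check \eqref{ind} on $\cP_{n+1}$. The estimates are uniform in $n_0$. Taking $f=1$ in Lemma 2(iv) we find, for $n_0\le m\le n$,
\[ \sum_{p\in\cP_m}|1-\xi_p|^2\log p=2\sum_{p\in\cP_m}\Re(z_p+y_p+e_p)\log p=O(e^{5\beta m/4}). \]
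Hence, for $X<e^{n+1}$,
\[ \sum_{p\le X}|1-\xi_p|^2\log p=O(X^{5\beta/4}),\qquad\sum_{p\le X}|1-\xi_p|\log p=O(X^{1/2+5\beta/8}), \]
the second bound coming from the first by the Cauchy--Schwarz inequality. In $\kappa_n$ we have $k=O(n)$, $|1-\xi_p^k|\le k|1-\xi_p|$ and $0\le\Re(1-\xi_p^k)\le k^2|1-\xi_p|^2$. Taking $X=e^{(n+1)/2}$ we obtain
\[ \|\Re\kappa_n\|=O(n^3e^{5\beta n/8}),\qquad\|\kappa_n\|=O(n^2e^{(1/4+5\beta/16)n}). \]
By Bernstein's bound for a polynomial outside an interval, $\sup_{I_n}|f|\le6^{m_{n+1}}\sup_{I_{n+1}}|f|$ on $V_{n+1}$, and $6^{m_{n+1}}=e^{o(n)}$. Lemma 2(ii), applied to $\Re\kappa_n$ and to $\kappa_n$, gives
\[ |\Re y_p|\le p^{5\beta/8-1+o(1)},\qquad|y_p|\le p^{5\beta/16-3/4+o(1)},\qquad p\in\cP_{n+1}. \]
Also $|z_p|\le p^{5\beta/8-1/2}$ by \eqref{Cp}. Therefore, if $n_0$ is large,
\[ 2|\Re y_p|+2|z_py_p|+|y_p|^2\le p^{3\beta/4-1}. \]
Together with \eqref{Cp} this yields $|z_p+y_p|^2\le2\Re(z_p+y_p)$, that is, $|w_p|\le1$. The induction is complete.

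By construction the measures
\[ \nu_n=\sum_{p\in\cP_n}(w_p-\xi_p-e_p)\log p\;\delta_{\log p}+\kappa_n+\sum_{p\in\cP_{n+1}}y_p\log p\;\delta_{\log p} \]
annihilate $V_n$. For $\Re s>1$ the sum $\sum_{n\ge n_0}\int e^{-su}d\nu_n$ equals $G-S_z$ up to finitely many terms of $S_z$. Thus $G-S_z$ is entire by Lemma 2(i). For real $z$ all the choices can be made real.
\end{proof}

\heading{Reduction to half-strips}

\begin{lemma}
Let $B_p$ be closed convex subsets of a fixed disc. Suppose that in each half-strip $E$ is represented by some sequence from $\prod B_p$. Then it is represented in $H$ by a sequence from $\prod B_p$.
\end{lemma}

\begin{proof}
We use the cutoff
\[ \eta_U(u)=\frac1{\sqrt{4\pi U}}\int_u^\infty e^{-(v-U)^2/4U}dv=\frac1{2\pi i}\int_{\Re w=c}e^{U(w+w^2)-uw}\frac{dw}w,\quad c>0 . \]
It takes values in $[0,1]$ and tends to $1$ pointwise as $U\to\infty$. If $f=S_b$ with $b$ bounded, then $f_U(s)=\sum b_p\eta_U(\log p)p^{-s}\log p$ is entire.

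We claim that every compact $K\subset H$ lies in a half-strip $R$ with the following property: if $f$ is analytic in $R$, then $f_U\to f$ uniformly on $K$. Choose $0<h<1$ and $c>0$ so that $\Re s-h>\alpha$ and $\Re s+c\ge2$ on $K$. Let $Q$ be the rectangle $-h\le\Re w\le c$, $|\Im w|\le c+1$, and let $R\supset K+Q$. For $s\in K$,
\[ f_U(s)=\frac1{2\pi i}\int_{\Re w=c}f(s+w)e^{U(w+w^2)}\frac{dw}w . \]
Replace the right side of $Q$ in the contour by its other three sides. The residue at $0$ is $f(s)$. On the new contour $f(s+w)$ is bounded. We have $\Re(w+w^2)\le h^2-h<0$ on the left side of $Q$, and $\Re(w+w^2)\le c+c^2-(\Im w)^2<-1$ on the rest. So the integral tends to zero, and the claim follows.

Let compact rectangles $K_j$ increase to $H$, with their interiors covering $H$. Let $R_j$ be the corresponding half-strips, and let $z^j\in\prod B_p$ represent $E$ in $R_j$. Put $y^1=z^1$ and
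\[ y^{j+1}_p=\eta_{U_j}(\log p)\,y^j_p+\bigl(1-\eta_{U_j}(\log p)\bigr)z^{j+1}_p\in B_p . \]
We may assume that the $R_j$ increase. If $y^j$ represents $E$ in $R_j$, then $f=S_{y^j}-S_{z^{j+1}}$ is analytic in $R_j$, and
\[ S_{y^{j+1}}=S_{z^{j+1}}+f_{U_j}=S_{y^j}+(f_{U_j}-f). \]
The first equality shows that $y^{j+1}$ represents $E$ in $R_{j+1}$. By the second we can choose $U_j$ so large that $|S_{y^{j+1}}-S_{y^j}|\le2^{-j}$ on $K_j$, and also $|y_p^{j+1}-y_p^j|\le2^{-j}$ for $p\le j$. Then $y^j$ converges coordinatewise to some $y\in\prod B_p$, and $S_{y^j}\to S_y$ for $\Re s>1$. Each difference $S_y-S_{y^j}$ is the sum of a series of analytic functions converging uniformly on $K_j$. Hence $y$ represents $E$ in $H$.
\end{proof}

\heading{Construction in a half-strip}

In a half-strip we are free to change high frequencies. The next lemma uses this freedom to gain strict positivity.

\begin{lemma}
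Let $\varphi\not\equiv0$ be a positive definite function on $\mathbb R$ with finitely many values and locally finite support.

(i) If the support has arbitrarily long gaps, then $\varphi$ is strictly positive definite.

(ii) If $\varphi$ is strictly positive definite, then for every $T$ there is a real trigonometric polynomial $v(u)=\sum_t\hat v(t)e^{itu}$ with $\inf v>0$ and $\hat v=\varphi$ on $[-T,T]$.
\end{lemma}

\begin{proof}
(i) Suppose that $\sum c_j\bar c_k\varphi(t_j-t_k)=0$ with all $c_k\ne0$. By the Cauchy--Schwarz inequality $\sum\bar c_k\varphi(t-t_k)=0$ for all $t$. This is false if $t$ is chosen so that one of the points $t-t_k$ is an endpoint of a long gap and the others lie inside it.

(ii) Give $\mathbb R$ the discrete topology. By Bochner's theorem $\varphi$ is the Fourier transform of a positive measure $\mu$ on the dual group. The indicators of the level sets of $\varphi$ are polynomials in $\varphi$, hence are transforms of measures too. Cohen's theorem \cite{C} says that a set with this property belongs to the Boolean algebra generated by cosets of subgroups. So $\varphi$ is a finite linear combination of indicators of cosets.

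Choose $h_j>0$ in each of the nonzero subgroups that occur. Let $Q=\prod_j(1-\mathbf e_{h_j})/2$, where $\mathbf e_h$ is the character of the dual group defined by $h$, and let $\psi$ be the transform of $|Q|^2\mu$. It is obtained from $\varphi$ by taking second differences with steps $h_j$, so it has finite support. As $|Q|\le1$, both $\psi$ and $\varphi-\psi$ are positive definite. Strictness gives $\psi(0)=\int|Q|^2d\mu>0$.

Thus $v_0(u)=\sum\psi(t)e^{itu}$ is a nonnegative and nonzero trigonometric polynomial. Write $v_0=c_0e^{it_0u}(1-y)$, where all frequencies of $y$ are positive. For large $N$ all frequencies of $y^N$ exceed $T$, while $y^N=1-v_0f$ for a trigonometric polynomial $f$. If $c>0$ is small, then
\[ v_1:=v_0+c\,\Re y^N=c+v_0(1-c\,\Re f)\ge c, \]
and $\hat v_1=\psi$ on $[-T,T]$. Finally put
\[ v=v_1+\sum_{|t|\le M}(\varphi-\psi)(t)\Bigl(1-\frac{|t|}M\Bigr)e^{itu}+\sum_{|t|\le T}(\varphi-\psi)(t)\frac{|t|}Me^{itu}. \]
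The first sum is nonnegative, its coefficients being a product of two positive definite functions. The second is real, and less than $c/2$ in modulus for large $M>T$.
\end{proof}

A \emph{power sum} is a finite sum $z(x)=\sum c_\rho x^{\rho-1}$, and its frequencies are the numbers $\Im\rho$. By Lemma 2(iii),
\begin{equation}\label{om}
\sum_p\omega_pz(p)p^{-s}\log p-\sum_\rho\frac{c_\rho}{s-\rho}\quad\text{is entire.}
\end{equation}
If a real function $E$ with locally finite support satisfies (a) and (b), and $R$ is a half-strip, then the power sum $z_R(x)=\sum_{\rho\in R}E(\rho)x^{\rho-1}$ obeys
\begin{equation}\label{zR}
z_R(x)=O(x^{\gamma-1}),\qquad\Re z_R(x)=O(x^{\beta-1}),\qquad x\to+\infty .
\end{equation}
Note that $2(\gamma-1)=\beta-1$.

\begin{lemma}
Let $E$ be a rational multiple of a divisor supported in $\Re s<1$, satisfying (a)--(c) with $\beta>0$. Suppose that $\beta=\alpha$ or that $\varphi$ is strictly positive definite. Then in each half-strip $R$ the function $E$ is represented by a sequence such that
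\begin{equation}\label{loc}
|z_p|^2+cp^{\beta-1}\le2\Re z_p\le Cp^{\beta-1}
\end{equation}
for large $p$, with $c,C>0$ depending on $R$. If $E(\bar\rho)=E(\rho)$ for all $\rho$, the sequence is real.
\end{lemma}

\begin{proof}
If $\beta=\alpha$, put $z(x)=z_R(x)+Kx^{\beta-1}$ with a large constant $K$.

If $\beta>\alpha$, enlarge $R=R(a,T)$ so that it contains $\beta$ and all points of the support of $E$ on the line $\Re s=\gamma$. Then
\[ 2\Re z_R(x)-|z_R(x)|^2=x^{\beta-1}\bigl(v_R(\log x)+o(1)\bigr), \]
where $v_R$ is a real trigonometric polynomial with $\hat v_R=\varphi$ on $(-T,T)$. Since $|\varphi|\le\varphi(0)$, the function $\varphi$ has finitely many values. Take $v$ from Lemma 5 and put
\[ z(x)=z_R(x)+\tfrac12x^{\beta-1}(v-v_R)(\log x). \]

In both cases the added terms correspond to points outside $R$, so $z_p=\omega_pz(p)$ represents $E$ in $R$ by \eqref{om}. These terms change $|z_R|^2$ by $o(x^{\beta-1})$. Hence $z$ satisfies \eqref{zR}, and $2\Re z-|z|^2\ge2cx^{\beta-1}$ for some $c>0$ and all large $x$. As $\omega_p\to1$, \eqref{loc} follows. For symmetric $E$ the function $z_R$ is real, and so is $z$.
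\end{proof}

Part 2 of Theorem 2 is now immediate. After changing finitely many terms, a sequence satisfying \eqref{loc} lies in $\prod C_p$. Apply Lemma 4 with $B_p=C_p$, or with $B_p=C_p\cap\mathbb R$ in the symmetric case, and then Lemma 3(ii).

\begin{proof}[Proof of the Corollary]
1. Multisets in $\Re s<1$ are covered by Theorem 1. In the remaining case we may assume, by \cite[Theorem 2.1]{S} and a shift, that the only point in $\Re s\ge1$ is a simple point at $1$. Take $\eps=-1$ when prescribing zeroes and $\eps=1$ when prescribing poles. In $\Re s>1/2$ the function $\zeta_0$ has no point of the prescribed kind other than $1$, so necessity follows from (a). For sufficiency choose $\max(1/2,1-d)<\beta<1$. Let $E(\beta)=1$, let $E$ vanish elsewhere in $\Re s\ge\beta$, and let $D$ be given by the multiset in $\Re s<\beta$. Then $\varphi=2\cdot\mathbf 1_{\{0\}}$, and Theorem 2 applies.

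2. Necessity follows from \cite[Theorem 2.1]{S} and Theorem 2, and so does sufficiency when $\beta=\alpha$. If $\beta>\alpha$, then $\varphi(0)\ge0$ forces $E(\beta)>0$. Since $\eps\dv\zeta_0\ge0$ on $(0,1)$, we get $\eps D(\beta)>0$. Increasing $E(\beta)$ by one therefore preserves the sets $Z$ and $P$. It adds $2\cdot\mathbf 1_{\{0\}}$ to $\varphi$ and makes it strictly positive definite.
\end{proof}

\heading{The degenerate case}

We prove Theorem 3. Changing the signs of all $\chi(p)$ replaces $\zeta_\chi(s)$ by $\zeta_{\chi^2}(2s)/\zeta_\chi(s)$. As $\alpha\ge1/2$, this replaces $D$ by $-D$ and preserves $E$, so we assume $\eps=1$. The \emph{level} of a term $x^{\rho-1}$ is $\Re\rho$.

Only finitely many powers of $g_j$ matter in \eqref{iter}. Hence each $E_j$ is a rational multiple of a divisor supported in $\Re s<1$, and satisfies the Bohr--Landau condition. By (b) the function $g_j(x)$ is purely imaginary. So $\vartheta_j=i(g_0+\dots+g_{j-1})$ is real, and
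\begin{equation}\label{twist}
\Pi-E_0=e^{i\vartheta_j}(\Pi-E_j).
\end{equation}
The constant sequence $1$ represents $\Pi$ in $H$. Further, if $(w_p)$ represents a function $F$ in $R(a,T')$, with $T'$ large in terms of $T$ and $j$, then $(e^{\pm i\vartheta_j(p)}w_p)$ represents $e^{\pm i\vartheta_j}F$ in $R(a,T)$. Indeed, up to $O(1/p)$ the factor $e^{\pm i\vartheta_j(p)}$ is a power sum with levels at most $1$, and each of its terms shifts the argument of $S_w$.

If $\chi$ realizes $D$, it follows that $1-\xi_p$, with $\xi_p=e^{-i\vartheta_j(p)}\chi(p)$, represents $E_j$ in $H$. The prime powers give a function analytic in $H$, so $E_j$ satisfies (a)--(c) by Lemma 1.

Conversely, let all $E_j$ satisfy (a)--(c). By Lemmas 4 and 3(i) it is enough to represent $\Pi-E_0$ in a given half-strip $R(a,T)$ by a sequence with $|w_p|\le1$ for large $p$.

Suppose first that the sequence ends with $E_j$. Then either $\beta_j=\alpha$, or $\varphi_j\not\equiv0$ and it is strictly positive definite by Lemma 5(i). Take $z_p$ from Lemma 6 for $E_j$ and $R(a,T')$. By \eqref{loc} and \eqref{twist} the sequence $w_p=e^{i\vartheta_j(p)}(1-z_p)$ will do.

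Suppose now that the sequence is infinite. Then $g_j\ne0$, because $\varphi_j(0)=0$ and $E_j(\beta_j)\ne0$. Taking real parts of the formal sums in \eqref{iter}, we get
\[ \Re E_{j+1}=(1-\cosh g_j)\Pi+\cosh g_j\cdot\Re E_j+\sinh g_j\cdot i\Im E_j . \]
The terms of level at least $\beta_j$ on the right are those of $\Re E_j-|g_j|^2/2$, and they cancel since $\varphi_j\equiv0$. So $\beta_{j+1}<\beta_j$, and $\gamma_j$ strictly decreases to a limit $\gamma_\infty\ge(1+\alpha)/2>\alpha$.

Decreasing $d$, we may assume $\gamma_0\le1-d$. Then all terms of $\Pi-1$ have level at most $1-d$, since $\Pi=E_0-D$. Consequently
\[ E_{j+1}-(E_j-g_j)=-(e^{g_j}-1-g_j)-(e^{g_j}-1)(\Pi-1-E_j) \]
has only terms of level at most $\gamma_j-d$. Fix $J$ with $\gamma_J-d<\gamma_\infty$. For $j\ge J$ the sum $g_j$ is then the part of $E_J$ of level $\gamma_j$. Let $Y=-Y$ be the set of all frequencies of these $g_j$. It is unbounded, as $E_J$ has locally finite support, and it has arbitrarily long gaps by the Bohr--Landau condition.

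The function $\tan\vartheta_J$ is a real power sum plus $O(x^{\gamma_\infty-1})$. Choose $N>T$ so that $[N-T,N]\cap Y=\emptyset$ and $N-T$ exceeds the frequencies of this power sum. Let $k\ge J$ be the least index such that $g_k$ has a frequency greater than $N$, and let $j=k+1$. Since $\tan\vartheta_j=\tan\vartheta_J+(\vartheta_j-\vartheta_J)+O(x^{\gamma_J-d-1})$, we have
\[ \tan\vartheta_j(x)=x^{\gamma_k-1}h(\log x)+\tau(x)+O(x^{\gamma_\infty-1}). \]
Here $h\ne0$ is a real trigonometric polynomial with frequencies outside $[-N,N]$, and $\tau$ is a real power sum, bounded for $x\ge1$, with frequencies less than $N-T$ in modulus.

By Lemma 5 there is a trigonometric polynomial $v$ with $\inf v>0$ such that $v-h^2$ has no frequencies in $[-T,T]$. Put $b=\gamma_k+\gamma_j-1$, so that $\beta_j<b<\gamma_j$, and let $r=r_1+ir_2$, where
\[ r_2=x^{\gamma_j-1}h(\log x),\qquad r_1=x^{b-1}(v-h^2)(\log x)-r_2\tau . \]
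Then $r=O(x^{\gamma_j-1})$, the power sum $r$ has no frequencies in $[-T,T]$, and
\[ \Re(e^{-i\vartheta_j}r)=\cos\vartheta_j\,(r_1+r_2\tan\vartheta_j)=x^{b-1}\bigl(v(\log x)+o(1)\bigr). \]
Let $z_R$ be formed from $E_j$ and $R=R(a,T')$, and put
\[ w_p=e^{i\vartheta_j(p)}\bigl(1-\omega_pz_R(p)\bigr)-\omega_pr(p). \]
By \eqref{om} and \eqref{twist} this sequence represents $\Pi-E_0$ in $R(a,T)$. Moreover $|w_p|=|1-\omega_py(p)|$ with $y=z_R+e^{-i\vartheta_j}r$. By \eqref{zR},
\[ |y|^2=O(x^{\beta_j-1}),\qquad\Re y=x^{b-1}\bigl(v(\log x)+o(1)\bigr). \]
Since $b>\beta_j$, we get $|w_p|\le1$ for large $p$. This completes the proof of Theorem 3.

\medskip
We finish with the example announced above. Let $\alpha=1/2<\beta<1$ and $\eps=1$, and let $E$ be the indicator of $\beta+i\mathbb Z$. Conditions (a)--(c) hold with $\varphi=2\cdot\mathbf 1_{\mathbb Z}$. Nevertheless \emph{$D$ is realizable for $\beta<5/6$ and is not realizable for $\beta>5/6$.}

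Suppose that $D$ is realizable. In the notation of Lemma 1, $A$ has abscissa $\beta$, and its poles in $H$ are the points of $\beta+i\mathbb Z$, all with residue $2$. Hence
\[ A(s)-\tfrac12A(s+i)-\tfrac12A(s-i)=\sum_p|z_p|^2(1-\cos\log p)p^{-s}\log p \]
is analytic in $H$, and converges there by Landau's theorem. So the part of $A$ with $1-\cos\log p\ge p^{-1/3}$ converges for $\Re s>5/6$. There are $O(X^{5/6})$ other primes up to $X$, and therefore $\beta\le5/6$.

Now let $\beta<5/6$, and let $X=e^{2\pi k}$ with a large integer $k$. The prime number theorem holds in intervals $[x,x+x^\theta]$ for $\theta>5/8$ \cite{I}. Thus $\sum\log p\asymp X^{5/6}$ on each of the two sets $\pm(\log p-2\pi k)\in[X^{-1/6},2X^{-1/6}]$. Let $z_p$ be a positive constant on each set, the two constants being chosen so that over their union
\[ \sum z_p\log p=2\pi X^\beta,\qquad\sum z_p(\log p-2\pi k)\log p=0 . \]
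Put $z_p=0$ for all other primes. Then $z_p=O(X^{\beta-5/6})$, so $|1-z_p|\le1$. By Taylor's formula the $k$-th group contributes $2\pi X^{\beta-s}+O(X^{\beta-1/3-\Re s})$ to $S_z(s)$, locally uniformly in $s$. Hence $S_z(s)-2\pi/(e^{2\pi(s-\beta)}-1)$ is analytic in $H$, and $D$ is realizable by Lemma 3(i).

\begin{thebibliography}{90}

\bibitem{Hels} H. Helson, Compact groups and Dirichlet series, Ark. Mat. \textbf{8}(1969), 139--143.

\bibitem{S} K. Seip, Universality and distribution of zeros and poles of some zeta functions, J. Anal. Math. \textbf{141}(2020), no. 1, 331--381. arXiv:1812.11729.

\bibitem{BR} I. Bochkov and R. Romanov, On zeroes and poles of Helson zeta functions, arXiv:2106.15949.

\bibitem{B} I. Bochkov, Helson zeta functions for characters with finitely many values, arXiv:2207.08659.

\bibitem{A} J. Andersson, Mittag-Leffler type theorems for Helson zeta-functions, arXiv:2408.15713.

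\bibitem{V} S. Venturini, Non vanishing of Dirichlet series of completely multiplicative functions, Riv. Mat. Univ. Parma \textbf{11}(2020), 153--180.

\bibitem{Ay} M. Aymone, On multiplicative functions which are small on average and zero free regions for the Riemann zeta function, arXiv:2006.00827.

\bibitem{T} E. C. Titchmarsh, The theory of the Riemann zeta-function, 2nd ed., Oxford University Press, 1986.

\bibitem{O} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, 2026, github.com/openai/math.

\bibitem{C} P. J. Cohen, On a conjecture of Littlewood and idempotent measures, Amer. J. Math. \textbf{82}(1960), 191--212.

\bibitem{I} A. E. Ingham, On the difference between consecutive primes, Quart. J. Math. Oxford \textbf{8}(1937), 255--266.

\end{thebibliography}
\end{document}
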